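\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[vmargin=0.95in,hmargin=1.25in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{step}{Step}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\cO{\mathcal{O}}
\newcommand\fO{\mathfrak{O}}
\newcommand\tSigma{\widetilde{\Sigma}}
\newcommand\HSCC{\HH^{\mathrm{scc}}}
\newcommand\HO{\HH^{\cO}}
\newcommand\HP{\HH^{\fO_p}}

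\title{\vspace{-40pt}Simple closed curve homology and the quaternion group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\vspace{-40pt}
\begin{abstract}
\noindent
We give a short proof of Malestein--Putman's theorem that lifts of simple closed
curves, or of the elements of any finite union of $\Aut(F_n)$-orbits, fail to span the
rational homology of some finite cover. The covers are iterated mod $2$ homology
covers. The proof is an induction based on the fact that the six elements of order $4$
in the quaternion group all have the same square. A variant handles $p$-primitive
homology for every prime $p$. The method also applies to closed surfaces, and it removes
the solvability and parity hypotheses from a theorem of Klukowski.
\end{abstract}

\section{Introduction}
\label{section:introduction}

Let $\Sigma_{g,n}$ be an oriented surface of genus $g$ with $n$ punctures. Its first
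homology is spanned by simple closed curves. Malestein--Putman \cite{MP} discovered that
the lifts of these curves need not span the rational homology of a finite cover. The
purpose of this paper is to give an elementary proof of their theorem and of its
generalizations to free groups. Theorems \ref{main:scc}--\ref{main:primp} below are
theirs, and they carry the same letters as in \cite{MP}. Only the proofs and the explicit
choices of $R$ are new.

\paragraph{Simple closed curve homology.}
Given a finite cover $\tSigma \to \Sigma_{g,n}$, write $\HSCC_1(\tSigma;\Q)$ for the span
in $\HH_1(\tSigma;\Q)$ of the components of preimages of simple closed curves. For a
branched cover, we use curves that avoid the branch points. March\'e \cite{Marche} and
others asked whether this span is always everything. Koberda--Santharoubane \cite{KS} gave
a negative answer over $\Z$, and Farb--Hensel \cite{FH} gave one over $\Q$ for
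$\Sigma_{1,2}$. The general result is as follows.

\begin{maintheorem}
\label{main:scc}
Assume that $n \geq 1$ and that $\pi_1(\Sigma_{g,n})$ is nonabelian. Then some finite
regular cover $\tSigma \to \Sigma_{g,n}$ satisfies
$\HSCC_1(\tSigma;\Q) \neq \HH_1(\tSigma;\Q)$.
\end{maintheorem}

\begin{maintheorem}
\label{main:branched}
Every closed oriented surface of genus $g \geq 2$ has a finite branched cover $\tSigma$
satisfying $\HSCC_1(\tSigma;\Q) \neq \HH_1(\tSigma;\Q)$.
\end{maintheorem}

\paragraph{Orbits in free groups.}
For a subset $\cO$ and a finite-index subgroup $R$ of some group, set
\[\HO_1(R;\Q) = \operatorname{span}\{[x^m] \mid x \in \cO,\ m \geq 1,\ x^m \in R\}
\subset \HH_1(R;\Q).\]
For a prime $p$ and a group $K$, let $\Phi_p(K)$ be the kernel of
$K \to \HH_1(K;\Z/p)$. Iterating this gives the \emph{mod $p$ homology tower}
\[K = \Phi_p^0(K) \supset \Phi_p^1(K) \supset \Phi_p^2(K) \supset \cdots.\]
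These subgroups are characteristic. If $K$ is finitely generated, then each
$K/\Phi_p^i(K)$ is a finite $p$-group. Both of the above theorems come from the following
result about the free group $F_n$.

\begin{maintheorem}
\label{main:orbits}
Let $n \geq 2$, and let $\cO$ be a subset of $F_n$ that meets only finitely many
$\Aut(F_n)$-orbits. Then $\HO_1(R;\Q) \neq \HH_1(R;\Q)$ for some finite-index
$R \lhd F_n$. In fact, we can take $R = \Phi_2^j(F_n)$ for some $j$.
\end{maintheorem}

\paragraph{$\mathbf{p}$-primitive homology.}
The elements of $K - \Phi_p(K)$ are called \emph{$p$-primitive} in $K$. Let $\fO_p$ be
the set of $p$-primitive elements of $F_n$.

\begin{maintheorem}
\label{main:primp}
Let $n \geq 2$ and let $p$ be prime. Then $\HP_1(R;\Q) \neq \HH_1(R;\Q)$ for some
$R \lhd F_n$ with $F_n/R$ a finite $p$-group. In fact, we can take
$R = \Phi_p^{k+1}(F_n)$ whenever $2^k \geq n$.
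\end{maintheorem}

\paragraph{The idea.}
Theorems \ref{main:scc}--\ref{main:orbits} need only the case $p=2$ of Theorem
\ref{main:primp}, which goes as follows. Two homomorphisms
$\alpha,\beta\colon K \to \Z/2$ on a free group lift together to the quaternion group
$Q_8$. On $\Phi_2(K)$, this lift is a single homomorphism to $\{\pm 1\}$, and it detects
$x^2$ whenever $\alpha$ or $\beta$ detects $x$. Going up one level in the tower thus
halves the number of homomorphisms needed to detect a set of loops. After $k$ levels, one
homomorphism detects all of $\fO_2$. It defines a double cover whose deck involution
fixes the class of every lift of a loop in $\fO_2$, but does not fix all of homology.

\paragraph{Earlier proofs.}
Malestein--Putman construct a suitable finite $p$-group using the Zassenhaus filtration,
Lazard's theorem on free restricted Lie algebras, and a homogeneous polynomial of high
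degree with no nontrivial zeros. They then apply Gasch\"utz's theorem to an induced
representation. Klukowski \cite{Klukowski} simplified this by replacing the Lie algebras
with the Magnus embedding, keeping the polynomial and the representation theory. Our
proof uses none of these tools. Beyond elementary covering space theory, it needs only
Schreier's rank formula and the transfer.

Several of our ingredients do come from this earlier work. The observation that a loop
fixes the homology classes of its own powers is the basis of both \cite{FH} and
\cite{MP}. The group $Q_8$ appears in \cite[\S 2.2]{MP} as an example for $n=p=2$. The
polynomial in \cite[\S 2.4]{MP} is built by iterating $t_1 - t_1t_2^{p-1} + t_2$, which
is the function realized in our Lemma \ref{lemma:merge}. The new point is to realize only
this function of two variables and to iterate \emph{covers} instead of polynomials. The
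deduction of Theorem \ref{main:orbits} from Theorem \ref{main:primp} follows the plan of
\cite{MP}, with residual $p$-finiteness in place of Marshall Hall's theorem as in
\cite{Klukowski}. Iterated homology covers were used for the integral question by Irmer
\cite{Irmer}.

\paragraph{Closed surfaces.}
Klukowski also extended Theorems \ref{main:scc} and \ref{main:orbits} to closed surfaces.
He did this by proving the following for $\Gamma/N$ solvable, and of odd order if the
surface is closed. With a little more work, our method removes both restrictions.

\begin{maintheorem}
\label{main:nonkernel}
Let $g,n \geq 0$ be such that $\Gamma = \pi_1(\Sigma_{g,n})$ is nonabelian. Let
$N \lhd \Gamma$ be a proper finite-index subgroup and let $\cO = \Gamma - N$. Then
$\HO_1(R;\Q) \neq \HH_1(R;\Q)$ for some finite-index $R \lhd \Gamma$.
\end{maintheorem}

\paragraph{Outline.}
Theorem \ref{main:primp} is proved in \S \ref{section:primp}, and Theorems
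\ref{main:scc}--\ref{main:orbits} are deduced from it in \S \ref{section:orbits}. Theorem
\ref{main:nonkernel} is proved in \S \ref{section:closed}, which is not used elsewhere.
We do not revisit the applications in \cite{MP} to $\Out(F_n)$ and to integral
representations.

\section{\texorpdfstring{$\mathbf{p}$}{p}-primitive homology: Theorem \ref{main:primp}}
\label{section:primp}

Fix a prime $p$ and write $\Phi = \Phi_p$. By a \emph{character} of a group $K$ we mean a
homomorphism $K \to \Z/p$. Thus $\Phi(K)$ is the common kernel of all characters, and it
contains all $p^{\text{th}}$ powers. In \S \ref{section:reduction} we reduce Theorem
\ref{main:primp} to a proposition about characters, which we prove in
\S \ref{section:merge}.

\subsection{Reduction: one character detects everything}
\label{section:reduction}

\begin{proposition}
\label{proposition:one}
Let $k \geq 0$ and let $\chi_1,\ldots,\chi_{2^k}$ be characters of a finitely generated
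free group $K$. Then $\Phi^k(K)$ has a character $\psi$ such that $\psi(x^{p^k}) \neq 0$
for every $x \in K$ on which some $\chi_i$ is nonzero.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main:primp}, assuming Proposition \ref{proposition:one}]
Since $2^k \geq n$, we can apply the proposition to a list of $2^k$ characters spanning
$\Hom(F_n,\Z/p)$. This gives a character $\psi$ of $M = \Phi^k(F_n)$ with
$\psi(x^{p^k}) \neq 0$ for all $x \in \fO_p$. Let $L = \ker(\psi)$, so $M/L \cong \Z/p$
and $L$ contains $R = \Phi^{k+1}(F_n)$.

The deck group $M/L$ acts on $\HH_1(L;\Q)$ by conjugation. If $x \in \fO_p$ and
$x^m \in R$, then $x^{p^k}$ generates $M/L$ and commutes with $x^m$. The class of $x^m$
in $\HH_1(L;\Q)$ is therefore invariant. In other words, the map
\[\HH_1(R;\Q) \longrightarrow \HH_1(L;\Q)\]
takes $\HP_1(R;\Q)$ into $\HH_1(L;\Q)^{M/L}$. This map is onto, since every element of
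$L$ has a power in $R$. It remains to see that not all of $\HH_1(L;\Q)$ is invariant.
Letting $r \geq 2$ be the rank of $M$, the transfer and Schreier's formula give
\[\dim \HH_1(L;\Q)^{M/L} = \dim \HH_1(M;\Q) = r < p(r-1)+1 = \dim \HH_1(L;\Q). \qedhere\]
\end{proof}

\subsection{The proof of Proposition \ref{proposition:one}}
\label{section:merge}

The following lemma merges two characters into one.

\begin{lemma}
\label{lemma:merge}
Let $\alpha$ and $\beta$ be characters of a finitely generated free group $K$. Then
$\Phi(K)$ has a character $\psi$ such that $\psi(x^p) \neq 0$ for every $x \in K$ with
$(\alpha(x),\beta(x)) \neq (0,0)$.
\end{lemma}

\begin{proof}[Proof for $p=2$]
Identify $(\Z/2)^2$ with $Q_8/\{\pm 1\}$. Since $K$ is free, $(\alpha,\beta)$ lifts to a
homomorphism $K \to Q_8$. Let $\psi\colon \Phi(K) \to \{\pm 1\} \cong \Z/2$ be its
restriction. This works because every element of $Q_8 - \{\pm 1\}$ squares to $-1$.
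\end{proof}

\begin{proof}[Proof for arbitrary $p$]
Lift $\alpha$ and $\beta$ to homomorphisms $a,b\colon K \to \Z$. These are divisible by
$p$ on $\Phi(K)$, so reducing $a/p + b/p$ modulo $p$ gives a character $\lambda$ of
$\Phi(K)$ with $\lambda(x^p) = \alpha(x)+\beta(x)$ for all $x \in K$. It is enough to
find a character $\gamma$ of $\ker(\beta)$ such that
\begin{equation}
\label{eqn:gamma}
\gamma(x^p) = \alpha(x) \quad \text{whenever } \beta(x) \neq 0.
\end{equation}
Indeed, set $\psi = \lambda - \gamma$ on $\Phi(K)$. If $\beta(x) \neq 0$, then
$\psi(x^p) = \beta(x)$. If $\beta(x) = 0$, then $\gamma(x^p) = p\gamma(x) = 0$, so
$\psi(x^p) = \alpha(x)$.

If $\beta = 0$, take $\gamma = 0$. Otherwise, write $K = \pi_1(X)$ for a wedge of circles
$X$, and let $Y \to X$ be the $p$-fold cyclic cover corresponding to $\ker(\beta)$. For
each oriented circle $e$ of $X$, give one of the $p$ edges above $e$ the weight
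$\alpha(e)$ and give the others weight $0$. Let $\gamma$ take a loop in $Y$ to the signed
sum of the weights of the edges it traverses. If $\beta(x) \neq 0$, then the lift of
$x^p$ runs once through each of the $p$ lifts of $x$. Each passage of $x$ over $e$ thus
yields exactly one passage over each edge above $e$, and \eqref{eqn:gamma} follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{proposition:one}]
We use induction on $k$. For $k=0$, take $\psi = \chi_1$. For $k \geq 1$, apply Lemma
\ref{lemma:merge} to each pair $(\chi_{2j-1},\chi_{2j})$. This gives $2^{k-1}$ characters
$\psi_j$ of the finitely generated free group $\Phi(K)$. If some $\chi_i$ is nonzero on
$x$, then some $\psi_j$ is nonzero on $x^p$. Now apply the inductive hypothesis to
$\Phi(K)$ and the $\psi_j$.
\end{proof}

\section{The proofs of Theorems \ref{main:scc}, \ref{main:branched}, and \ref{main:orbits}}
\label{section:orbits}

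In this section $p=2$. We need the following classical fact.

\begin{lemma}
\label{lemma:residual}
The intersection of the subgroups $\Phi^i(F_n)$ is trivial.
\end{lemma}

\begin{proof}
Let $w$ be a shortest nontrivial reduced word in $\Phi^i(F_n)$. It lifts to a loop in the
corresponding regular cover of the wedge of $n$ circles. This loop is embedded, since
otherwise a shorter subword would lie in $\Phi^i(F_n)$. It is therefore nonzero in mod
$2$ homology, so $w \notin \Phi^{i+1}(F_n)$. Hence the length of a shortest nontrivial
element of $\Phi^i(F_n)$ strictly increases with $i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:orbits}]
We can assume that $1 \notin \cO$. By Lemma \ref{lemma:residual}, some $N = \Phi^d(F_n)$
misses a representative of each of the finitely many orbits that meet $\cO$. Since $N$ is
characteristic, it misses all of $\cO$. Each $x \in \cO$ is thus $2$-primitive in
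$\Phi^i(F_n)$ for some $i<d$. By Lemma \ref{lemma:merge}, the square of a $2$-primitive
element of one term of the tower is $2$-primitive in the next term. It follows that
$x^{2^{d-i}}$ is $2$-primitive in $N$.

Apply Theorem \ref{main:primp} to the free group $N$. We get a subgroup
$R = \Phi^{k+1}(N) = \Phi^{d+k+1}(F_n)$ such that the powers of $2$-primitive elements of
$N$ span a proper subspace of $\HH_1(R;\Q)$. This subspace contains $\HO_1(R;\Q)$, since
for $x$ as above and $x^m \in R$ we have $2^{d-i}[x^m] = [(x^{2^{d-i}})^m]$.
\end{proof}

The remaining two deductions are those of \cite{MP}.

\begin{proof}[Proof of Theorem \ref{main:scc}]
Let $\cO$ be the set of elements of the free group $\pi_1(\Sigma_{g,n})$ that are freely
homotopic to simple closed curves. Up to homeomorphisms of $\Sigma_{g,n}$, there are only
finitely many such curves \cite[\S 1.3]{Primer}, so Theorem \ref{main:orbits} applies.
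The cover $\tSigma$ corresponding to the resulting subgroup $R$ satisfies
$\HSCC_1(\tSigma;\Q) = \HO_1(R;\Q)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:branched}]
Take the cover of $\Sigma_{g,1}$ from Theorem \ref{main:scc} and fill in all punctures.
On homology, this kills exactly the span of the loops around the punctures. These loops
lie over a simple closed curve, so the quotient $\HH_1/\HSCC_1$ does not change.
\end{proof}

\section{Closed surfaces and finite quotients: Theorem \ref{main:nonkernel}}
\label{section:closed}

We extend Proposition \ref{proposition:one} to closed surfaces in \S \ref{section:cup},
and prove Theorem \ref{main:nonkernel} in \S \ref{section:nonkernel}.

\subsection{Merging characters on a closed surface}
\label{section:cup}

Fix a prime $p$, and regard characters as classes in $\HH^1(-;\Z/p)$.

\begin{lemma}
\label{lemma:closed}
Let $K$ be the fundamental group of a closed oriented surface $\Sigma$ of genus
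$g \geq 2$. The conclusion of Lemma \ref{lemma:merge} holds for all characters
$\alpha,\beta$ of $K$ with $\alpha \cup \beta = 0$. Moreover, the characters $\psi$ can
be chosen so that any two of them, coming from any two such pairs, have cup product $0$.
\end{lemma}

\begin{proof}
We follow the second proof of Lemma \ref{lemma:merge}. The lifts $a$ and $b$ exist since
$\HH_1(K;\Z)$ is free abelian, so we only have to construct $\gamma$ when $\beta \neq 0$.
By Poincar\'e duality, $\alpha$ is the mod $p$ algebraic intersection number with some
loop $c$, and $\alpha \cup \beta = 0$ means that $\beta(c) = 0$. Thus $c$ lifts to a loop
$\widetilde{c}$ in the cover corresponding to $\ker(\beta)$. Let $\gamma$ be the mod $p$
intersection number with $\widetilde{c}$. If $\beta(x) \neq 0$, then the lift of $x^p$ is
the full preimage of $x$. Its crossings with $\widetilde{c}$ correspond bijectively, with
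signs, to the crossings of $x$ with $c$. This proves \eqref{eqn:gamma}.

Each summand of $\psi = a/p + b/p - \gamma$ is defined on $\ker(\alpha)$ or on
$\ker(\beta)$. The cup product of two characters of this form is therefore a sum of
classes restricted from subgroups $M \supset \Phi_p(K)$ of index at most $p^2$ in $K$.
Since $\Phi_p(K)$ has index $p^{2g} > p^2$ in $K$, its index in $M$ is divisible by $p$.
A cover of closed oriented surfaces multiplies $\HH^2(-;\Z/p) = \Z/p$ by its degree, so
these classes vanish.
\end{proof}

\begin{proposition}
\label{proposition:surface}
Let $K = \pi_1(\Sigma_{g,n})$ be nonabelian, where $n \geq 0$. For some $k$, there is a
character $\psi$ of $\Phi_p^k(K)$ with $\psi(x^{p^k}) \neq 0$ for all $p$-primitive
$x \in K$.
\end{proposition}

\begin{proof}
For $n \geq 1$ this follows from Proposition \ref{proposition:one}. For $n=0$, choose
$2^{k-1}$ characters spanning $\Hom(K,\Z/p)$ and pair each of them with $0$. Now run the
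induction of Proposition \ref{proposition:one} using Lemma \ref{lemma:closed}. The
initial pairs have cup product $0$, and the last assertion of the lemma guarantees the
same at every later stage.
\end{proof}

\subsection{The proof of Theorem \ref{main:nonkernel}}
\label{section:nonkernel}

Let $P$ be the set of primes dividing $|\Gamma/N|$. We treat these primes simultaneously,
as in \cite{Klukowski}. There are three steps.

\begin{step}
Each $x \in \cO$ has a power that is $p$-primitive in $N$ for some $p \in P$.
\end{step}

Let $m>1$ be the order of $x$ in $\Gamma/N$. The group $\langle x \rangle N$ has finite
index in $\Gamma$, so its abelianization is free abelian. The homomorphism
$\langle x \rangle N \to \Z/m$ with kernel $N$ that takes $x$ to $1$ thus lifts to a
homomorphism $f\colon \langle x \rangle N \to \Z$. Then $f/m\colon N \to \Z$ takes $x^m$
to $f(x) \equiv 1 \pmod{m}$. Hence $x^m$ is $p$-primitive in $N$ for every prime $p$
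dividing $m$.

\begin{step}
There are finite-index subgroups $L \lhd M$ of $\Gamma$ with $M/L$ cyclic such that each
$x \in \cO$ has a power in $M - L$.
\end{step}

For $p \in P$, apply Proposition \ref{proposition:surface} to $N$. This gives
$M_p \lhd N$ of $p$-power index and $\psi_p\colon M_p \to \Z/p$. Let
$M = \bigcap_{p \in P} M_p$, and let $L \subset M$ be the common kernel of the $\psi_p$.
Then $M/L$ embeds in the cyclic group $\prod_{p \in P} \Z/p$. By Step 1, each
$x \in \cO$ has a power $y$ in some $M_p$ with $\psi_p(y) \neq 0$. The integer
$e = \prod_{q \in P - \{p\}} [N:M_q]$ is prime to $p$, so $y^e \in M - L$.

\begin{step}
The normal core $R$ of $L$ in $\Gamma$ satisfies $\HO_1(R;\Q) \neq \HH_1(R;\Q)$.
\end{step}

Choose generators $z_1,\ldots,z_t$ for the subgroups of prime order of the nontrivial
cyclic group $M/L$, and set
\[T = (1-z_1)\cdots(1-z_t) \in \Q[M/L].\]
If $x \in \cO$ and $x^m \in R$, then by Step 2 the class of $x^m$ in $\HH_1(L;\Q)$ is
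fixed by a nontrivial element of $M/L$. It is thus fixed by some $z_i$ and killed by $T$.
Since $\HH_1(R;\Q) \to \HH_1(L;\Q)$ is onto, it suffices to show that $T$ is nonzero on
$\HH_1(L;\Q)$.

Write $\Gamma$ as the fundamental group of a wedge of circles or of a closed surface with
a cell structure, and let $S$ be the cover corresponding to $L$. A nontrivial element of
$M/L$ preserves no cell of $S$, so its Lefschetz number is $0$. The identity has
Lefschetz number $\chi(S) < 0$. The $z_i$ have distinct prime orders, so $T$ is the
identity plus a signed sum of nontrivial elements. The alternating sum of the traces of
$T$ on homology is therefore $\chi(S)$. Since $M/L$ acts trivially on $\HH_0(S;\Q)$ and
$\HH_2(S;\Q)$, the element $T$ vanishes on both. Its trace on $\HH_1(L;\Q)$ is thus
$-\chi(S) \neq 0$. \qed

\begin{remark}
Surface groups are residually finite \cite{Hempel} and finitely generated, so any finite
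set of nontrivial $\Aut(\Gamma)$-orbits misses a proper characteristic subgroup of finite
index. Theorem \ref{main:nonkernel} therefore recovers Klukowski's result that Theorem
\ref{main:scc} and the first assertion of Theorem \ref{main:orbits} hold for closed
surfaces of genus at least $2$.
\end{remark}

\end{document}
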